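\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{No expanding breather theorems under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete expanding breather of the K\"ahler--Ricci flow with nonnegative Ricci curvature is an expanding gradient soliton. The same holds for a Riemannian breather with nonnegative Ricci curvature if the dimension is at most three, or if the isotropic or sectional curvature is nonnegative. These results need no curvature bound and no assumption at infinity. In dimension four, nonnegative Ricci curvature and bounded scalar curvature suffice.
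\end{abstract}

\maketitle

\section{Introduction}

A Ricci flow on a closed manifold which is periodic up to diffeomorphism and scaling is a gradient soliton. This is Perelman's no breather theorem \cite{P}. We are concerned with its expanding case on noncompact manifolds, and we begin with the terminology. All manifolds are connected and have dimension $n\ge2$.

\begin{defn}
A complete Ricci flow $(M,g(t))_{t\in[t_1,t_2]}$ is an \emph{expanding breather} if $g(t_1)=\alpha\phi^*g(t_2)$ for some $\alpha\in(0,1)$ and some diffeomorphism $\phi$. It is a \emph{K\"ahler breather} if the metrics are K\"ahler for a fixed complex structure and $\phi$ is holomorphic.
\end{defn}

\begin{defn}
A complete manifold $(M,g)$ is an \emph{expanding gradient Ricci soliton} if, after scaling, $\nabla^2f=Rc+\frac12g$ for some function $f$. Its \emph{canonical form} is, up to a time shift, the Ricci flow $t\,\Xi_{-\log t}^*g$, where $\Xi_s$ is the flow of $\nabla f$. This vector field is complete by \cite{Z}.
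\end{defn}

In the shrinking case, Perelman's theorem extends to noncompact manifolds under mild conditions; see Lu--Zheng \cite{LZ}, Zhang \cite{Zh} and Cheng--Zhang \cite{CZ1}. The expanding case is different. Topping \cite{T} found complete expanding breathers which are not solitons in every dimension, and L.~Chen \cite{Ch} found K\"ahler examples of bounded curvature on every asymptotically conical K\"ahler expander.

On the positive side, Cheng--Zhang \cite{CZ2} used Hamilton's Harnack estimate to show that an expanding breather of bounded curvature is a gradient soliton if it is weakly PIC-2, or K\"ahler with nonnegative bisectional curvature. Deruelle--Schulze--Simon \cite{DSS} later introduced a way of detecting expanders without a Harnack estimate. With it, Chan--Lee--Peachey \cite{CLP} treated flows which come out of a metric cone and have Euclidean volume growth and $|Rm|\le C/t$. Such a flow is a gradient expander if it is weakly PIC-1, or K\"ahler with nonnegative Ricci and orthogonal bisectional curvature; see \cite{DHP} for a four-dimensional variant. A general flow out of a cone need not be self-similar \cite{DOS}.

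We ask how much remains true when only the Ricci curvature is nonnegative. Define
\[
\Lambda=\max\ 2\sum_{i\ne j}K_{ij}a_ia_j ,
\]
where $K_{ij}$ are the sectional curvatures of an orthonormal frame, and the maximum is over all frames and all unit vectors $a\in\mathbb R^n$. Thus $\Lambda$ is twice the top eigenvalue of the curvature acting on symmetric $2$-tensors.

\begin{thm}\label{main}
Let $(M^n,g(t))_{t\in[t_1,t_2]}$ be a complete expanding breather with $Rc\ge0$. Suppose that one of the following holds.
\begin{enumerate}[(1)]
\item It is a K\"ahler breather.
\item $\Lambda\le R$ everywhere. This is automatic if $n\le3$, if the isotropic or the sectional curvature is nonnegative, or if the metrics are K\"ahler with nonnegative bisectional curvature.
\item The curvature is bounded on $M\times[t_1,t_2]$ and $\displaystyle\limsup_{x\to\infty}\max_{t}\,(\Lambda-R)(x,t)\le0$.
\item $n=4$ and the scalar curvature is bounded on $M\times[t_1,t_2]$.
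\end{enumerate}
Then $g(t)$ is the canonical form of an expanding gradient Ricci soliton.
\end{thm}

\begin{rem}
Case (2) contains the theorem of \cite{CZ2}. Cases (1) and (2) assume no curvature bound. Cases (1) and (4) impose no sign on any curvature other than $Rc$, and by \cite{Ch} this last assumption cannot be dropped. We do not decide whether $Rc\ge0$ alone suffices for non-K\"ahler breathers when $n\ge5$, or when $n=4$ and $R$ is unbounded. In that generality we prove only that the breather has Euclidean volume growth and comes out of a metric cone (Theorem \ref{cone}).
\end{rem}

Let us describe the method. When $Rc\ge0$, the diffeomorphism $\phi^{-1}$ is a contraction, and its fixed point becomes the vertex of the cone. In the K\"ahler case we show that the dilations of the cone are holomorphic, and conclude by a uniqueness argument for the Monge--Amp\`ere flow. In the other cases we use the obstruction tensor of \cite{DSS}. As in \cite{BCW,CLP}, a reaction term bounded by $R$ is cancelled by the evolution of the volume form. We localize this cancellation, without curvature bounds, by solving a backward heat equation. In cases (3) and (4) this controls the tensor only near infinity, and a local entropy identity makes it vanish everywhere.

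Section 2 collects known results and an algebraic lemma. Section 3 constructs the cone, Section 4 estimates the obstruction tensor, and Section 5 proves Theorem \ref{main}.

\section{Preliminaries}

For a complete Ricci flow $g(t)$ we write $d_t$, $\mu_t$, $B_t(x,r)$ for the distance, the measure and the balls, and $\Box=\partial_t-\Delta$. Differential inequalities for distance functions are understood in the barrier sense.

\begin{thm}[Lemma 8.3 in \cite{P}]\label{Per}
If $Rc\le(n-1)K$ on $B_t(y,r)$, then
\[
\Box\, d_t(y,\cdot)\ge-(n-1)\left(\tfrac23Kr+r^{-1}\right)
\]
outside this ball. If the same bound holds on $B_t(y',r)$, then $\partial_td_t(y,y')\ge-2(n-1)(\frac23Kr+r^{-1})$.
\end{thm}

Suppose $Rc\ge0$, and $Rc\le C/t$ on $B_t(y,\sqrt t)$ for all $t>0$. Theorem \ref{Per} and the Laplacian comparison give $\Box d^2\ge-C(1+d/\sqrt t)$ everywhere, where $d=d_t(y,\cdot)$. Hence, for a large constant $A$,
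\begin{equation}\label{barrier}
b_y:=(d^2+t)^{1/2}+A\sqrt t\qquad\text{satisfies}\qquad \Box b_y\ge0,\quad \Box(b_y^2+2t)\ge0 .
\end{equation}

\begin{thm}[\cite{Co,CC1,CC2}; for (3) see \cite{Di,H}]\label{CC}
Fix $v>0$. Consider the complete $n$-manifolds with $Rc\ge0$ whose $r$-balls have volume at least $vr^n$ for all $r$, together with their pointed Gromov--Hausdorff limits, equipped with the Hausdorff measure $\mathcal H^n$.
\begin{enumerate}[(1)]
\item This class is compact. Volumes of balls are continuous on it and satisfy the Bishop--Gromov inequality. Points of Euclidean volume density are dense in each space, and $\mathbb R^n$ is the only space whose asymptotic volume ratio is that of $\mathbb R^n$.
\item Every tangent cone at infinity of such a manifold is a metric cone.
\item On such a cone, a locally uniform limit of harmonic functions on the approximating manifolds is harmonic. Every harmonic function has a unique expansion $\sum_\beta r^\beta\theta_\beta$, where $\beta\ge0$ and $\theta_\beta$ lies in the finite-dimensional eigenspace of the link with eigenvalue $\beta(\beta+n-2)$.
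\end{enumerate}
\end{thm}

\begin{thm}[\cite{DSS}]\label{identities}
Let $\Box F=-\frac n2$ along a Ricci flow, and set
\begin{equation}\label{hQ}
h=\nabla^2F-tRc-\tfrac12g,\qquad Q=|\nabla F|^2-F+t^2R+2t\tr h .
\end{equation}
Then $h$ solves the Lichnerowicz heat equation, and
\[
\Box Q=-2|h|^2,\qquad dQ=2t\dv h+2h(\nabla F,\cdot).
\]
\end{thm}

In particular $\Box|h|^2\le-2|\nabla h|^2+2\Lambda|h|^2$, so that in the sense of distributions
\begin{equation}\label{sub}
\Box|h|\le\Lambda|h| .
\end{equation}

\begin{lem}\label{algebra}
If $Rc\ge0$, then each of the conditions listed in Theorem \ref{main}(2) implies $\Lambda\le R$.
\end{lem}

\begin{proof}
We must show that $E:=\sum_{i<j}K_{ij}(|a|^2-2a_ia_j)\ge0$. This is clear if the sectional curvature is nonnegative. Put $\sigma=\frac12\sum a_i$ and $P_{ij}=\sum_{k\ne i,j}(K_{ik}+K_{jk})$. Comparing the coefficients of each $K_{ij}$ gives
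\begin{equation}\label{alg}
E=\frac12\sum_{i<j}P_{ij}(a_i+a_j-\sigma)^2+\frac{6-n}2\sum_iR_{ii}(a_i-\sigma)^2 .
\end{equation}
For $n=2$ we have $P_{12}=0$, and for $n=3$ each $P_{ij}$ is a Ricci curvature. Nonnegative isotropic curvature implies $K_{ik}+K_{jk}+K_{il}+K_{jl}\ge0$ for distinct indices, hence $P_{ij}\ge0$. This settles these cases for $n\le6$. For $n>6$, apply \eqref{alg} to each six-dimensional coordinate subspace and average. The result is
\[
E\ge\Big(1-\frac4{n-2}\Big)\sum_ka_k^2\sum_{i<j,\ i,j\ne k}K_{ij}\ge0 .
\]

In the K\"ahler case the curvature preserves the splitting into $J$-invariant and $J$-anti-invariant tensors, so we treat these separately, in an eigenframe $\{e_i,Je_i\}$. For an invariant tensor, $E$ is a nonnegative combination of bisectional curvatures. For an anti-invariant one, with eigenvalues $\pm c_i$, let $H_i=K(e_i,Je_i)$ and $D_{ij}=K(e_i,e_j)-K(e_i,Je_j)$. The bisectional curvatures of the pairs $xe_i\pm ye_j$ and $xe_i\pm yJe_j$ give $x^4H_i+y^4H_j\ge2x^2y^2|D_{ij}|$, so $|D_{ij}|\le\sqrt{H_iH_j}$. Therefore
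\[
\sum_{k\ne l}K_{kl}a_ka_l=-2\sum_iH_ic_i^2+2\sum_{i\ne j}D_{ij}c_ic_j\le2\sum_iH_i\sum_jc_j^2\le\tfrac12R|a|^2.\qedhere
\]
\end{proof}

\section{Estimates for the distance function on expanding breathers}

From now on $g(t)$ is a complete expanding breather with $Rc\ge0$. Put $\lambda=1/\alpha$ and $\varphi=\phi^{-1}$. After a time shift and a scaling, $[t_1,t_2]=[1,\lambda]$. As in \cite{LZ,CZ2}, we extend the flow to $t\in(0,\infty)$ by
\begin{equation}\label{period}
g(\lambda t)=\lambda\varphi^*g(t).
\end{equation}
The extension is smooth, because the metric at a junction determines all its one-sided time derivatives. We say that the flow is \emph{Type III} if its curvature is bounded on $M\times[1,\lambda]$, or equivalently if $|Rm|\le C/t$.

The metrics $g(t)$ are nonincreasing, so $\varphi^*g(1)\le\lambda^{-1}g(1)$. Thus $\varphi$ contracts $M$ to a fixed point $p$. In particular, $M$ is noncompact and every relatively compact open subset of $M$ embeds in $\mathbb R^n$. We write
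\[
\rho_t=d_t(p,\cdot),\qquad B_t(r)=B_t(p,r),\qquad s_k=\lambda^{-k}.
\]
By \eqref{period}, $|Rm|\le C/t$ on $B_t(\sqrt t)$ and $\mu_t(B_t(\sqrt t))\ge ct^{n/2}$. So \eqref{barrier} holds for $y=p$.

\begin{thm}\label{cone}
The limit $v=\lim_{r\to\infty}r^{-n}\mu_1(B_1(r))$ is positive. As $t\to0$, the distances $d_t$ converge locally uniformly to a metric $d_0$ inducing the topology of $M$. The space $(M,d_0)$ is a metric cone with vertex $p$, and $\varphi$ multiplies $d_0$ by $\lambda^{-1/2}$.
\end{thm}

\begin{proof}
Fix $\e\in(0,\frac12)$ and a smooth nonincreasing $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[1+\e,\infty)$. Where $\rho_t\ge\sqrt t$ we have $\partial_t\rho_t\ge\Delta\rho_t-C/\sqrt t$. This also holds distributionally, since the singular part of $\Delta\rho_t$ is nonpositive. Multiplying by $r^{-1}\eta'(\rho_t/r)\le0$ and integrating by parts, we get for almost every $t\le r^2$
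\begin{equation}\label{flux}
\int_M\partial_t\big[\eta(\rho_t/r)\big]\,d\mu_t\le\frac{C_\e}{r\sqrt t}\,\mu_t(B_t(2r)).
\end{equation}
The integrand is nonnegative. By \eqref{flux}, $R\ge0$ and volume doubling, $W(t)=\int\eta(\rho_t/r)\,d\mu_t$ satisfies $W'\le CW/(r\sqrt t)$. For $r\ge1$ it follows that
\[
\mu_1(B_1(2r))\ge W(1)\ge cW(r^2)\ge c'r^n .
\]
Hence $v>0$.

Let $s=s_k\le1$ and $r\ge1$. Since $d\mu_1\le d\mu_t$ for $t\le1$, integrating \eqref{flux} over $[s,1]$ gives
\begin{equation}\label{lost}
\mu_1\big(B_1(r)\setminus B_s((1+\e)r)\big)\le C_\e r^{n-1}.
\end{equation}
We claim that $B_1(r)\subset B_s(4r)$ for all large $r$, uniformly in $k$. If not, then by connectedness there is $x\in B_1(r)$ with $\rho_s(x)=4r$. The ball $B=B_s(x,r/2)$ lies in $B_s(5r)$ and in $B_1(2r)\setminus B_s(3r)$. Thus $\mu_1(B)\le C_\e r^{n-1}$. Since $(M,g(s),p)$ is isometric to $(M,sg(1),p)$, the Bishop--Gromov inequality gives $\mu_s(B)\ge v(r/2)^n$ and $\mu_s(B_s(5r))\le\mu_1(B_1(5r))$. Using \eqref{lost} once more,
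\[
v\Big(\frac{5r}{1+\e}\Big)^n-C_\e r^{n-1}\le\mu_1(B_s(5r))\le\mu_1(B_1(5r))-v\Big(\frac r2\Big)^n+C_\e r^{n-1}.
\]
This is impossible if $\e$ is small and $r$ is large. The claim follows.

So $d_0=\sup_td_t$ is finite, and each compact set is $d_t$-bounded uniformly in $t$. By Bishop--Gromov, its packing numbers for $d_t$ are bounded uniformly in $t$, so it is totally bounded for $d_0$. If $x_j\to x$ in $M$, every subsequence therefore has a $d_0$-Cauchy subsequence. Along it, $d_0(x_j,x)\le\liminf_id_0(x_j,x_i)\to0$ by lower semicontinuity. Thus $d_0$ is continuous, and Dini's theorem gives locally uniform convergence. Since also $d_t\ge d_1$ for $0\le t\le1$, the topologies agree and $(M,d_0,p)$ is the pointed limit of $(M,g(s_k),p)$. It is a tangent cone at infinity of $g(1)$, and Theorem \ref{CC}(2) applies. The last assertion follows from \eqref{period}.
\end{proof}

Write $\rho=d_0(p,\cdot)$, and let $D_a$ be the dilation of the cone by the factor $a$. Uniform convergence on $\{1\le\rho\le\sqrt\lambda\}$ and \eqref{period} give, for every $\e>0$,
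\begin{equation}\label{compare}
(1-\e)\rho-C_\e\sqrt t\le\rho_t\le\rho\qquad\text{on }M\times(0,\infty).
\end{equation}
In the Type III case, Theorem \ref{Per} and the equivalence of the metrics $g(t)$, $t\in[1,\lambda]$, give
\begin{equation}\label{III}
d_0-C\sqrt t\le d_t\le d_0,\qquad\mu_t(B_t(x,r))\ge cr^n .
\end{equation}

The next lemma is the construction of Cheeger--Colding \cite{CC1}. We include the argument because we need a rate. Put $\e_k=\mu_{s_k}(B_{s_k}(1))-v+\sqrt{s_k}$, so that $0<\e_k\to0$.

\begin{lem}\label{approx}
There are $L_k\to\infty$ and continuous functions $u_k$ on $M$, smooth on $\{\rho<L_k\}$, such that $\delta_k:=\sup_M|u_k-\rho^2/4|\to0$ and, with respect to $g(s_k)$ and for large $k$,
\[
\int_{\{\rho<L_k\}}\Big(|\nabla^2u_k-\tfrac12g|^2+\big||\nabla u_k|^2-u_k\big|\Big)d\mu_{s_k}\le\e_k^{1/4}.
\]
In the Type III case, $\e_k\le C\sqrt{s_k}$.
\end{lem}

\begin{proof}
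Fix $L\ge1$ and work at time $s=s_k$, with constants depending on $L$. Let $V(r)=\mu_s(B_s(r))$. The measure $\nu=\frac n2-\frac14\Delta\rho_s^2$ is nonnegative, and for almost every $r\ge1$
\[
\nu(B_s(r))=\tfrac n2V(r)-\tfrac r2V'(r)\le\tfrac n2\e_kr^n .
\]
On a smooth domain between $B_s(4L)$ and $B_s(5L)$, solve $\Delta u=\frac n2$ with boundary values $\rho_s^2/4$. Then $z=\rho_s^2/4-u$ satisfies $-\Delta z=\nu$, so $z\ge0$. If $d$ is the distance from a point of $\partial B_s(6L)$, then $u-Cd^{-n}$ is superharmonic, so $z\le C$. The Poincar\'e inequality now gives
\[
\int(z^2+|\nabla z|^2)\,d\mu_s\le C\int z\,d\nu\le C\e_k .
\]
The Cheng--Yau estimate bounds $|\nabla u|$ on $B_s(3L)$. Hence $z\to0$ uniformly on $B_s(2L)$ as $k\to\infty$, and $\int_{B_s(3L)}\big||\nabla u|^2-u\big|\le C\e_k^{1/2}$. Bochner's formula gives
\[
\Delta(|\nabla u|^2-u)\ge2|\nabla^2u-\tfrac12g|^2 .
\]
Integrating against a cutoff function with bounded Laplacian \cite{CC1} yields $\int_{B_s(2L)}|\nabla^2u-\frac12g|^2\le C\e_k^{1/2}$. Now let $L=L_k\to\infty$ slowly enough, and interpolate between $u$ and $\rho^2/4$ on $\{L_k\le\rho\le2L_k\}$.

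In the Type III case, $\mu_1(B_1(r))\le\lim_j\mu_{s_j}(B_{s_j}(r+C))=v(r+C)^n$ by \eqref{III}. Take $r=s_k^{-1/2}$.
\end{proof}

\begin{lem}\label{cutoff}
For every $T>0$ there is a smooth function $\psi$ on $M\times(0,T]$ with
\[
(\partial_t+\Delta)\psi=0,\qquad|\nabla\psi|\le C(n),\qquad|\psi-\rho_T|\le C(n)\sqrt T .
\]
\end{lem}

\begin{proof}
We use only completeness and $Rc\ge0$, so we may scale to $T=1$. Put $\mathcal L=-\partial_t-\Delta$. Choose a smooth $\psi_1$ with $|\psi_1-\rho_1|\le1$ and $|\nabla\psi_1|_{g(1)}\le2$. Solve $\mathcal L\psi=0$ backward in time on an exhaustion of $M$, with final and boundary values $\psi_1$. For each $y$, the function $1+d_t(y,\cdot)^2+2n(1-t)$ is a supersolution, and it dominates $|\psi_1-\psi_1(y)|$. Evaluating at $y$ gives $|\psi-\psi_1|\le1+2n$. We may therefore pass to a global solution with this bound.

Fix $y$ and let $\zeta$ be a standard cutoff function of $d_t(y,\cdot)$ supported in $B_t(y,1)$. Then $\mathcal L\zeta\le C$ and $|\nabla\zeta|\le C$, and $|\psi-\psi_1(y)|\le C$ on the support of $\zeta$. Since
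\[
\mathcal L|\nabla\psi|^2=-2|\nabla^2\psi|^2-4Rc(\nabla\psi,\nabla\psi),
\]
the function $\zeta^2|\nabla\psi|^2+A(\psi-\psi_1(y))^2$ is a subsolution for large $A=A(n)$. The maximum principle bounds $|\nabla\psi|(y,t)$.
\end{proof}

\begin{lem}\label{line}
In the Type III case, let $x_i\to\infty$ and $\tau_i\in[1,\lambda]$. Then every smooth pointed limit of $(M,g(\tau_i),x_i)$ splits off a line.
\end{lem}

\begin{proof}
Call a $d_0$-ball \emph{$\eta$-good} if its $\mathcal H^n$-measure is at least $1-\eta$ times the Euclidean one. Fix $\e>0$. We make two observations.

First, there is $\eta>0$ such that if $B_0(y,1/\eta)$ is $\eta$-good, then
\begin{equation}\label{flat}
|Rm|\le\e^2/t\quad\text{on }B_t(y,\sqrt t/\e)\text{ for all }t\le\lambda .
\end{equation}
Otherwise take counterexamples with $\eta\to0$, and rescale so that \eqref{flat} fails at time $1$. The rescaled metrics $d_0$ converge to $\mathbb R^n$ by Theorem \ref{CC}(1). By \eqref{III}, the time-$1$ metrics subconverge smoothly to a manifold with $Rc\ge0$ whose tangent cone at infinity is $\mathbb R^n$. This manifold is flat, a contradiction.

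Second, there is $L$ such that every $x$ lies within $d_0$-distance $L$ of a point $y$ for which $B_0(y,2/\eta)$ is $\eta$-good. Otherwise take counterexamples $x_j'$ with $L=j$. A limit of $(M,j^{-1}d_0,x_j')$ has a point of Euclidean density in its open unit ball. Volume convergence and the Bishop--Gromov inequality then give a contradiction.

Let $\rho(x)$ be large, choose such a $y$, and put $y_-=D_{1/2}y$ and $y_+=D_{3/2}y$. Both points satisfy \eqref{flat}, so Theorem \ref{Per} gives $d_t(y_-,y_+)\ge d_0(y_-,y_+)-C\e$ for $t\le\lambda$. The point $x$ and the ray through $y$ embed isometrically in the Euclidean plane. Since $d_t\le d_0$, it follows that
\[
d_t(x,y_-)+d_t(x,y_+)-d_t(y_-,y_+)\le C\e+CL^2/\rho(x).
\]
Apply this to $x=x_i$, with $\e=\e(i)\to0$ so slowly that $L^2/\rho(x_i)\to0$. The minimizing segments from $x_i$ to $y_\pm$ subconverge to the two halves of a line. The Cheeger--Gromoll theorem finishes the proof.
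\end{proof}

\section{Estimates for the obstruction tensor}

Solve $\Box F_k=-\frac n2$ on $M\times[s_k,\infty)$ with $F_k(\cdot,s_k)=u_k$, by exhaustion. This is possible because \eqref{barrier} and \eqref{compare} provide barriers, which give
\[
|F_k|\le C(\rho^2+t)+\delta_k .
\]
A subsequence converges smoothly on compact subsets of $M\times(0,\infty)$ to a solution $F$ with $|F|\le C(\rho^2+t)$. Define $h$ and $Q$ by \eqref{hQ}.

\begin{thm}\label{decay}
In case (2) of Theorem \ref{main}, $h\equiv0$. In case (3), for all $l$ and $N$,
\begin{equation}\label{poly}
|\nabla^lh|\le C_{l,N}\,t^{-l/2}(t/\rho^2)^N\qquad\text{where }\rho^2\ge t .
\end{equation}
\end{thm}

\begin{proof}
Fix $N\ge3$ and $r>0$. Constants may depend on $N$ but not on $r$ or $k$. For $1\le j\le N+2$ put
\[
A_j=\{\rho\le2^jr\},\ \gamma=0\ \text{ in case (2)};\qquad A_j=\{2^{-j}r\le\rho\le2^jr\},\ \gamma=\tfrac1{20}\ \text{ in case (3)}.
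\]
Let $T=cr^2$ with $c=c(N)$ small. By the hypothesis and \eqref{period}, $\Lambda\le R+\gamma/t$ on $A_N\times(0,T]$. By Lemma \ref{cutoff} and \eqref{compare}, there are cutoff functions $\chi_j=\eta_j(\psi/r)$, equal to $1$ on $A_j$ and supported in $A_{j+1}$, with
\[
|(\partial_t+\Delta)\chi_j|=r^{-2}|\eta_j''||\nabla\psi|^2\le Cr^{-2}.
\]
Thus for $w\ge0$ and $t\le T$,
\begin{equation}\label{L1}
\frac d{dt}\int\chi_jw\,d\mu_t\le\int\chi_j(\Box w-Rw)\,d\mu_t+Cr^{-2}\int_{A_{j+1}}w\,d\mu_t .
\end{equation}

Let $k$ be large. Apply \eqref{L1} first to $w=(F_k+\frac n2t)^2$, for which $\Box w=-2|\nabla F_k|^2$, and then to $w=|\nabla F_k|^2$, for which $\Box w=-2|\nabla^2F_k|^2$. With Lemma \ref{approx} this gives
\[
\int_{s_k}^T\!\!\int_{A_N}|\nabla^2F_k|^2\,d\mu_t\,dt\le Cr^{n+2}.
\]
Also $|Rc|\le R$, and $\int_{s_k}^T\int_{A_N}R\,d\mu_t\,dt\le\mu_{s_k}(A_N)\le Cr^n$. Put
\[
h_k=\nabla^2F_k-(t-s_k)Rc-\tfrac12g,\qquad I_j(t)=t^{-\gamma}\int_{A_j}|h_k|\,d\mu_t .
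\]
The last two bounds and the Cauchy--Schwarz inequality imply $\int_{s_k}^TI_N\,dt\le Cr^{n+2-2\gamma}$. Lemma \ref{approx} gives $I_N(s_k)\le Cr^{n/2}s_k^{-\gamma}\e_k^{1/8}$, which tends to $0$ in both cases. Since $h_k$ satisfies \eqref{sub}, we obtain from \eqref{L1}
\[
I_j(t)\le I_N(s_k)+Cr^{-2}\int_{s_k}^tI_{j+1}(s)\,ds\qquad(1\le j<N).
\]
Iterating and letting $k\to\infty$,
\[
\int_{A_1}|h|\,d\mu_t\le Cr^n(t/r^2)^{N-2}\qquad\text{for }t\le cr^2 .
\]
In case (2), take $N>\frac n2+2$ and let $r\to\infty$. In case (3), the flow has bounded geometry at scale $\sqrt t$, by \eqref{III} and Shi's estimates. Interior estimates for the equation of $h$ then give \eqref{poly} where $\rho^2/t$ is large. Where $\rho^2/t$ is bounded, \eqref{poly} follows from interior estimates for $F$.
\end{proof}

We now improve \eqref{poly} to Gaussian decay, using barriers of the kind employed on expanders in \cite{D}. Put $f=F/t$ and $q=Q/t$. We call a quantity \emph{periodic} if it is invariant under $(x,t)\mapsto(\varphi^{-1}(x),\lambda t)$.

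\begin{thm}\label{gauss}
In case (3), the functions $f$, $q$ and $|h|$ are periodic, and $4tf/\rho^2\to1$ as $\rho^2/t\to\infty$. Outside a compact subset of $M\times[1,\lambda]$,
\[
|h|\le Cf^{-\frac{n-1}2}e^{-f},\qquad|q|\le Cf^{-\frac{n+1}2}e^{-f},\qquad|\nabla q|\le Cf^{-\frac n2}e^{-f}.
\]
\end{thm}

\begin{proof}
Now \eqref{barrier} holds for every $y$, with a uniform $A$. By \eqref{III}, at time $s_k$ we have
\[
|u_k-\rho(y)^2/4|\le\delta_k+C\big(\rho(y)b_y+b_y^2\big).
\]
Apply the maximum principle, evaluate at $y$, and let $k\to\infty$. This gives
\[
|F-\rho^2/4|\le C\sqrt t\,(\rho+\sqrt t).
\]
The function $\lambda^{-1}F(\varphi^{-1}(x),\lambda t)$ satisfies the same equation and the same estimate. Its difference from $F$ is bounded by $C\sqrt s\,b_p$ at time $s$, hence at all later times. Letting $s\to0$, the two functions agree. This proves the first sentence of the theorem.

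Interior estimates give $|\nabla^lF|\le C_lt^{-l/2}(\rho^2+t)$. By Theorem \ref{identities} and \eqref{poly}, both $t^{-1/2}|\nabla Q|$ and $|\partial_tQ|$ are at most $C_N(t/\rho^2)^N$ where $\rho^2\ge t$. So, as $t\to0$, $Q$ converges on $M\setminus\{p\}$. The limit is locally constant since $d_t\le d_0$, hence constant, and it vanishes because $Q(x,\lambda t)=\lambda Q(\varphi(x),t)$. Integrating $\partial_tQ$ from time $0$ shows that $q\to0$ as $f\to\infty$.

We have
\begin{equation}\label{feq}
t\Box f=-f-\tfrac n2,\qquad t|\nabla f|^2=f-tR+q-2\tr h,\qquad(t\Box+1)q=-2|h|^2 .
\end{equation}
With $\Theta_a=f^{-a}e^{-f}$, it follows that, as $f\to\infty$,
\[
t\Box\Theta_a=\big(\tfrac n2-a+tR+o(1)\big)\Theta_a,\qquad t\Box f^{-N}=(N+o(1))f^{-N}.
\]
Fix $N>1+\sup tR$, and then a large $L$. For all $A,\kappa>0$, the function $B=A\Theta_{(n-1)/2}+\kappa f^{-N}$ satisfies, on $\{f\ge L\}$,
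\[
t\Box B>(tR+\tfrac14)B,\qquad\text{whereas}\qquad t\Box|h|\le(tR+\tfrac14)|h| .
\]
Choose $A$ so that $|h|\le A\Theta_{(n-1)/2}$ on $\{f=L\}$. The ratio $|h|/B$ is periodic and tends to $0$ as $f\to\infty$, so it attains its maximum on $\{f\ge L\}$. The two inequalities exclude a positive interior maximum. Hence $|h|\le B$, and we let $\kappa\to0$.

For large $L$ we also have $(t\Box+1)\Theta_{(n+1)/2}\ge\frac14\Theta_{(n+1)/2}$ and $|h|^2\le C\Theta_{(n+1)/2}$ on $\{f\ge L\}$. For large $A$, the periodic functions $\pm q-A\Theta_{(n+1)/2}$ are therefore subsolutions of $t\Box+1$. They are nonpositive on $\{f=L\}$ and tend to $0$ at infinity, so they are nonpositive.

Finally, $|\nabla f|^2+|\partial_tf|\le Cf/t$ for large $f$. So, near $M\times[1,\lambda]$, $f$ has bounded oscillation on parabolic balls of radius $f^{-1/2}$. The interior gradient estimate for the last equation of \eqref{feq} on these balls gives the bound on $\nabla q$.
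\end{proof}

\section{The proof of the main theorem}

\subsection*{Case (2)}
By Theorem \ref{decay}, $h\equiv0$, that is, $\nabla^2F=tRc+\frac12g$. Taking the trace and the divergence gives $2Rc(\nabla F)=-t\nabla R$. Hence the vector field $X=\nabla F$ satisfies
\[
\partial_tX=\nabla\Delta F+2Rc(\nabla F)=0,\qquad\mathcal L_Xg=g-t\partial_tg .
\]
So $g(t)$ is the canonical form of the soliton $(M,g(1),F(\cdot,1))$. The special cases listed in (2) follow from Lemma \ref{algebra}.

\subsection*{Case (3)}
As above, it suffices to show that $h\equiv0$. Put
\[
U=t^{-n/2}e^{f+q},\qquad Z=\nabla(f-q).
\]
By \eqref{hQ}, $q/t=2\Delta f+|\nabla f|^2-R-(f+n)/t$. Together with \eqref{feq}, this gives
\begin{equation}\label{entropy}
\begin{split}
\frac{\partial_tU-RU+\dv(UZ)}U&=-\frac n{2t}-R+\partial_tf+\Delta f+|\nabla f|^2+\Box q-|\nabla q|^2\\
&=-\frac2t|h|^2-|\nabla q|^2 .
\end{split}
\end{equation}
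This is a local relative of the expander entropy formula of Feldman--Ilmanen--Ni \cite{FIN}; compare also the relative entropy of \cite{DS}. Although $U$ has infinite mass, Theorem \ref{gauss} allows us to integrate \eqref{entropy}.

Let $\eta$ be a cutoff function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The integral $\int\eta(f/L)U\,d\mu_t$ takes the same value at $t=1$ and $t=\lambda$. Therefore
\[
\int_1^\lambda\!\!\int_M\eta(f/L)\Big(\frac2t|h|^2+|\nabla q|^2\Big)U\,d\mu_t\,dt=\frac1L\int_1^\lambda\!\!\int_M\eta'(f/L)\big(\partial_tf+\langle Z,\nabla f\rangle\big)U\,d\mu_t\,dt .
\]
Since $t\partial_tf=\tr h+tR-f$, we get from \eqref{feq} and Theorem \ref{gauss}
\[
\partial_tf+\langle Z,\nabla f\rangle=\frac{q-\tr h}t-\langle\nabla q,\nabla f\rangle=O\big(f^{-\frac{n-1}2}e^{-f}\big).
\]
The set $\{f\le2L\}$ has volume $O(L^{n/2})$, so the right-hand side is $O(L^{-1/2})$. Letting $L\to\infty$ gives $h\equiv0$.

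\subsection*{Case (4)}
Here $0\le Rc\le C/t$, so the metrics are uniformly equivalent on compact time intervals. Suppose the curvature is unbounded on $M\times[1,\lambda]$. Point picking and Theorem \ref{cone} then produce a blow-up limit which is a complete, nonflat, Ricci-flat four-manifold of Euclidean volume growth. It is ALE by \cite{CN,BKN}. Its relatively compact open subsets embed in $M$, hence in $\mathbb R^4$, so $S^4$ contains arbitrarily many disjoint copies of it. By Chow--Freedman--Shin--Zhang \cite{CFSZ}, no closed four-manifold contains arbitrarily many disjoint copies of a nonflat Ricci-flat ALE manifold. So the flow is Type III.

By Lemma \ref{line}, every limit at spatial infinity is a product $\mathbb R\times N^3$ with $Rc\ge0$. Lemma \ref{algebra} gives $\Lambda\le R$ on $N$, and hence on the product. By smooth compactness, the hypothesis of case (3) holds.

\subsection*{Case (1)}
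Let $n=2m$, let $\omega(t)$ be the K\"ahler form, and put $dd^c=2\sqrt{-1}\partial\bar\partial$ and $u=\rho^2/4$. Holomorphic contractions were used by Chau--Tam \cite{CT} to uniformize K\"ahler solitons. For results related to Step 2 on general K\"ahler tangent cones, see Liu--Sz\'ekelyhidi \cite{LS}.

\smallskip
\emph{Step 1. There is a biholomorphism $M\cong\mathbb C^m$ under which $\varphi$ is diagonal and linear, and $D_a=\operatorname{diag}(a^{\beta_1},\dots,a^{\beta_m})$ with $\beta_j>0$.}

By the Poincar\'e--Dulac theorem \cite[Appendix]{RR}, there is a holomorphic chart $w$ at $p$ with $w\circ\varphi=G\circ w$, where $G$ is a triangular polynomial automorphism of $\mathbb C^m$ whose iterates have bounded degree. The formula $w=G^{-k}\circ w\circ\varphi^k$ extends $w$ holomorphically to $M$. The components of the maps $w\circ\varphi^k$, $k\ge0$, span a finite-dimensional $\varphi^*$-invariant space $\mathcal E$.

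Each function in $\mathcal E$ is harmonic for every $g(t)$, so it has an expansion on the cone as in Theorem \ref{CC}(3). The map $\varphi$ is the composition of $D_{\lambda^{-1/2}}$ with an isometry fixing $p$. Hence, on homogeneous harmonic functions of degree $\beta$, $\varphi^*$ acts as $\lambda^{-\beta/2}$ times a unitary map. Looking at each term of the expansion, we see that every generalized eigenvector of $\varphi^*$ in $\mathcal E$ is an eigenvector and is homogeneous.

Choose eigenvectors $z_1,\dots,z_m$ whose differentials at $p$ are independent. Their eigenvalues are those of $d\varphi_p$ and have modulus less than $1$, so their degrees $\beta_j$ are positive. The map $z=(z_1,\dots,z_m)$ is a local biholomorphism at $p$ and intertwines $\varphi$ with a linear contraction. Iterating the two contractions shows that $z$ is a biholomorphism onto $\mathbb C^m$.

\smallskip
\emph{Step 2. As $t\to0$, $\omega(t)\to dd^cu$ in $L^1_{\rm loc}$. Moreover, $\sigma_\zeta=\operatorname{diag}(e^{\beta_j\zeta})$ satisfies $u\circ\sigma_\zeta=e^{2\operatorname{Re}\zeta}u$ for all $\zeta\in\mathbb C$.}

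For $t\le1$ we have $\omega(t)\ge\omega(1)$, so $\tr_{\omega(1)}\omega(t)\le m\,\omega(t)^m/\omega(1)^m$. Compact sets have uniformly bounded $\mu_t$-measure by Theorem \ref{cone}. By monotone convergence, both $\omega(t)$ and $\omega(t)^m$ converge in $L^1_{\rm loc}$. For a test form $\xi$ we have $|\xi|_{g(s_k)}\le|\xi|_{g(1)}$, so Lemma \ref{approx} gives
\[
\int(dd^cu_k-\omega(s_k))\wedge\xi\to0 .
\]
This proves the first assertion. Similarly, for $\kappa>0$, on a compact set and for large $k$,
\[
dd^c\log(u_k+\kappa)\ge-C_\kappa\Big(|\nabla^2u_k-\tfrac12g|+\big||\nabla u_k|^2-u_k\big|\Big)\omega(s_k).
\]
Hence $\log(u+\kappa)$ is plurisubharmonic, and so is $\log u$. For $x\ne p$, Step 1 shows that the subharmonic function $\zeta\mapsto\log u(\sigma_\zeta x)-2\operatorname{Re}\zeta$ depends only on $\operatorname{Im}\zeta$. It is bounded, because the imaginary orbit of $x$ lies in a compact torus missing $p$. So it is constant.

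\smallskip
\emph{Step 3. The potential.} Let $\Omega$ be the Euclidean volume form, so that $\partial_t\omega=dd^c\log(\omega^m/\Omega)$. Define
\[
\Phi(\cdot,t)=u+\int_0^t\log\frac{\omega(s)^m}\Omega\,ds .
\]
For $s\le1$ the integrand lies between its value at $s=1$ and a fixed $L^1_{\rm loc}$ function. By Step 2, $dd^c\Phi=\omega(t)$. Thus $\Phi$ has a smooth representative for $t>0$, which satisfies
\begin{equation}\label{MA}
\partial_t\Phi=\log\frac{(dd^c\Phi)^m}\Omega,\qquad dd^c\Phi>0 .
\end{equation}
As $t\to0$ we have $\Phi\to u$ in $L^1_{\rm loc}$, and $\Phi\ge u-Ct$ on compact sets. Since $u$ is continuous, Hartogs' lemma for plurisubharmonic functions gives the matching upper bound. So $\Phi\to u$ locally uniformly.

The Jacobian of $\varphi$ is constant, so \eqref{period} gives a constant $c$ with
\[
\Phi(x,t)=\lambda^k\Phi(\varphi^k(x),\lambda^{-k}t)+ckt .
\]
Choosing $k$ with $1\le\rho(\varphi^k(x))\le\sqrt\lambda$, we find that
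\begin{equation}\label{asym}
\Phi(x,t)=(1+o(1))\,u(x)\quad\text{as }x\to\infty,\text{ uniformly for bounded }t .
\end{equation}

\smallskip
\emph{Step 4. Uniqueness.} Let $\Psi$ be another solution of \eqref{MA} which tends to $u$ locally uniformly as $t\to0$ and satisfies \eqref{asym}. For $\theta\in(0,1)$, the function
\[
\Psi_\theta(x,t)=\theta\Psi(x,t/\theta)+mt\log\theta
\]
also solves \eqref{MA}. On $M\times[0,T]$, the difference $\Psi_\theta-\Phi-(1-\theta)t$ is nonpositive at $t=0$ and near spatial infinity. At a positive maximum we would have $dd^c\Psi_\theta\le dd^c\Phi$, so its time derivative would be at most $\theta-1<0$. This is impossible. Letting $\theta\to1$ gives $\Psi\le\Phi$, and by symmetry $\Psi=\Phi$.

For $\zeta\in\mathbb C$ and $a=e^{2\operatorname{Re}\zeta}$, Step 2 shows that this applies to
\[
\Psi(x,t)=a^{-1}\Phi(\sigma_\zeta x,at)+t\log\big(a^{-m}|\det\nolimits_{\mathbb C}\sigma_\zeta|^2\big).
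\]
Hence $\sigma_\zeta^*g(at)=a\,g(t)$. Let $X$ be the real holomorphic vector field generating $\sigma_{s/2}$, $s\in\mathbb R$. Taking $\zeta$ real shows that $g(t)$ is self-similar along $X$, with $\frac12\mathcal L_Xg=tRc+\frac12g$. Taking $\zeta$ imaginary shows that $JX$ preserves $\omega(t)$. So the one-form $g(X,\cdot)=-\omega(JX,\cdot)$ is closed on $\mathbb C^m$, and $X$ is a gradient. This completes the proof of Theorem \ref{main}. \qed

\end{document}
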